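\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\err{\mathrm{err}}
\def\eps{\varepsilon}
\def\ba{\boldsymbol{a}}

\title{Conservative update improves the worst-case error of Count-Min sketch for every number of hash functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Count-Min sketch with $n$ counters and $k$ hash functions overestimates a count by at most $kN/n$ in expectation on a stream of length $N$, and this bound is tight. The \textit{conservative update} rule is widely used to reduce the error, but its advantage has been analysed only for special streams, made of distinct or of independently drawn keys. We prove that it improves the worst-case guarantee itself: for every $k\geq 2$ and every stream, whatever its length, frequencies and order, the expected error is at most $(1-\gamma)kN/n$, where $\gamma>0$ is an absolute constant and $n$ is large enough. For streams of length $o(n^2)$ we obtain an explicit gain, which exceeds $1.20$, $1.35$ and $1.46$ for two, three and four hash functions, and grows like $\ln k$. When the occurrences of each key are consecutive, the gain is at least the harmonic number $H_k$. Finally, the stream of distinct keys shows that no worst-case gain can exceed $H_k+o(1)$ as $k$ grows.
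\end{abstract}

\section{Introduction}

A \textit{Count-Min sketch} summarizes a stream of keys in an array of $n$ counters, from which the number $\ba(p)$ of occurrences of any key $p$ can be estimated. Each key is hashed to $k$ counters. These are incremented when the key arrives, and their minimum serves as the estimate. The structure is due to Cormode and Muthukrishnan~\cite{CM05}. We work with the variant of Cohen and Matias~\cite{CohenMatias03}, in which all hash functions share one array. Much of the appeal of Count-Min is that its guarantee needs no model of the input. On every stream of length $N$, the estimate is at least $\ba(p)$ and exceeds it by at most $kN/n$ in expectation.

Estan and Varghese~\cite{EV02} observed that it suffices to increment those of the $k$ counters that are currently smallest. This rule, called \textit{conservative update}, keeps the estimates above the true counts and never makes them worse. It is in common use, and experiments show a substantial benefit. The basic theoretical question is whether it also comes with a better guarantee than $kN/n$.

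Previous analyses fix a model of the stream. Bianchi, Duffy, Leith and Shneer~\cite{BDLS12} considered keys that never repeat, and described the growth of the counters by differential equations to be solved numerically. For the same stream, Ben Mazziane and Marfoq~\cite{BM24} gave upper and lower bounds computable from finite Markov chains, and solved the case $k=n-1$. Both works suggest that this stream is the worst one, and \cite{BM24} states this as a conjecture. For independent and identically distributed keys, Einziger and Friedman~\cite{EF15} modelled the sketch by a stack of Bloom filters, and Ben Mazziane, Alouf and Neglia~\cite{BAN22} derived bounds showing that frequent keys have little error. Fusy and Kucherov~\cite{FK22} proved that for uniformly distributed keys the relative error vanishes below the peelability threshold of the hash hypergraph. They explored higher loads and skewed distributions experimentally in~\cite{FK23}. To our knowledge, these works leave open whether conservative update gains any constant factor in the worst case for the small values of $k$ used in practice.

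In this paper, we show that it does, for every $k\geq 2$. Our first result applies to \textit{all} streams: the expected error is at most $(1-\gamma)kN/n$ for an absolute constant $\gamma>0$. The constant produced by that proof is very small. Our second result gives explicit constants for streams of length $o(n^2)$, still with arbitrary frequencies and order. The error is then at most $(1+o(1))kN/(g_kn)$, where $g_k$ is defined by a variational problem on $k$ uniform random points. We show that $g_2>1.20$, $g_3>1.35$, $g_4>1.46$ and $g_k\geq\ln k-2\ln\ln k-1$.

The difficulty in both results comes from keys that return. When a key arrives for the first time, its counters are a random sample of the array. When it returns, they depend on its own past arrivals, and so does the rest of the array. We get around this in two ways. For the first result, we cut the stream into blocks on which conservative update makes a gain from \textit{every} initial state. For the second, we saturate a small random set of counters, and show that the array then hardly depends on any single key.

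Sections~\ref{sec:def} and~\ref{sec:process} define the sketch and the associated process on the hash hypergraph. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. In Section~\ref{sec:runs}, we consider streams in which no key returns after an interruption. There the gain is at least $H_k=1+\frac12+\dots+\frac1k$, and we show that this is optimal up to an additive term that vanishes as $k$ grows. In particular, the growth of $g_k$ is asymptotically optimal.

\section{Count-Min and Conservative Update}\label{sec:def}

The sketch consists of $n$ counters, initially $0$, and of hash functions $h_1,\ldots,h_k$ with values in $[1..n]$. We assume that all the values $h_i(p)$ are independent and uniform. A \textit{stream} is a sequence of $N\geq1$ keys, fixed before the hash functions are drawn. Probabilities and expectations refer to the hash functions, and to auxiliary randomness in the proofs. Throughout, we write
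\[
\Delta=kN/n .
\]

When key $p$ arrives, regular Count-Min adds $1$ to counter $h_i(p)$ for each $i\in[1..k]$. Its estimate $\hat{\ba}_{CM}(p)$ is the minimum of these counters. The standard guarantee follows by taking the expectation of any one of them.

\begin{theorem}[\cite{CM05}]\label{th:cm}
For every stream and every key $p$, we have $\hat{\ba}_{CM}(p)\geq\ba(p)$ and $\E[\hat{\ba}_{CM}(p)-\ba(p)]\leq\Delta$.
\end{theorem}

This bound is tight. If $k$ is fixed, all keys are distinct and $N/n\to\infty$, then each counter is $(1+o(1))\Delta$ in probability, and so is the error.

Under conservative update, an arrival of $p$ adds $1$ to each counter of $\{h_1(p),\ldots,h_k(p)\}$ whose value is minimal in this set, and changes nothing else. The estimate $\hat{\ba}_{CU}(p)$ is again the minimum of the counters of $p$. It is at least $\ba(p)$, and we study the error
\[
\err(p)=\hat{\ba}_{CU}(p)-\ba(p).
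\]

\section{Hash hypergraphs and CU process}\label{sec:process}

Following~\cite{FK22}, we view the counters as the vertices $[1..n]$ of the \textit{hash hypergraph}, in which key $p$ is the edge $e(p)=\{h_1(p),\ldots,h_k(p)\}$. A \textit{state} is a vector $c\in\mathbb{N}^n$. A \textit{run} is a maximal group of consecutive occurrences of one key. The effect of $w$ consecutive arrivals of $p$ is
\begin{equation}\label{eq:step}
c_v\leftarrow\max\Big(c_v,\ w+\min_{u\in e(p)}c_u\Big)\qquad\text{for } v\in e(p).
\end{equation}
The \textit{CU process} $c(0),c(1),\ldots,c(N)$ applies this rule with $w=1$ along the stream, from $c(0)=0$.

The map~\eqref{eq:step} is nondecreasing in $c$, commutes with adding a constant to all counters, and never lowers a counter. Consequently the process is \textit{monotone}: raising the initial state, or inserting more arrivals, can only raise the later states.

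For an interval $I$ of positions of the stream, let $a_p(I)$ be the number of occurrences of $p$ in $I$. We put
\[
\Delta(I)=\frac{k|I|}{n},\qquad x_v(I)=\sum_p a_p(I)\cdot\#\{i: h_i(p)=v\}.
\]
Thus $x_v(I)$ is what regular Count-Min adds to $v$ during $I$. The CU process adds at most $x_v(I)$ to $v$, and $\sum_v x_v(I)=n\Delta(I)$.

For a state $c$, let $u_\ell(c)$ be the fraction of vertices with $c_v\geq\ell$. The expected minimum of $k$ independent uniformly chosen counters is
\[
\mu(c)=\sum_{\ell\geq1}u_\ell(c)^k .
\]
This is the expected error of a key absent from the stream. As shown in~\cite{BM24}, no other key has a larger expected error. We include the short argument.

\begin{lemma}\label{lem:absent}
For every stream and every key $p$, we have $\E[\err(p)]\leq\E[\mu(c(N))]$.
\end{lemma}
\begin{proof}
Let $b$ be the process that skips the arrivals of $p$. An arrival of $p$ raises each counter by at most~$1$, and the other arrivals preserve any inequality of the form $c\leq b+j$. Hence $b(N)\leq c(N)\leq b(N)+\ba(p)$, and $\err(p)\leq\min_{v\in e(p)}b_v(N)$. As $b$ is independent of $e(p)$, the expectation of this minimum is $\E[\mu(b(N))]\leq\E[\mu(c(N))]$.
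\end{proof}

\section{Worst-case error of conservative update}\label{sec:main}

\subsection{Main results}

Our first result makes no assumption on the stream.

\begin{theorem}[all streams]\label{th:all}
There are absolute constants $\gamma>0$ and $n_0$ such that, for $n\geq n_0$ and $2\leq k\leq n$, every stream and every key $p$ satisfy
\[
\E[\err(p)]\leq(1-\gamma)\,\frac{kN}{n}.
\]
\end{theorem}

For $k=1$ the two update rules coincide, so two hash functions are necessary and sufficient for a gain.

To state the second result, let $U_{(1)}\leq\dots\leq U_{(k)}$ be the order statistics of $k$ independent uniform points $U_1,\ldots,U_k$ in $[0,1]$. Let $S(z)$ be the number of these points in $[0,z]$. A \textit{weight function} is a nonincreasing function $\psi:[0,1]\to[1/k,1]$. We define
\begin{equation}\label{eq:gk}
M_k(\psi)=\E\Big[\max_{1\leq j\leq k}j\,\psi(U_{(j)})\Big]=\E\Big[\sup_{z}S(z)\psi(z)\Big],
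\qquad
g_k=\sup_\psi\frac{k\int_0^1\psi(z)\,dz}{M_k(\psi)} .
\end{equation}

\begin{theorem}[explicit gain]\label{th:explicit}
For every $k\geq2$ and $\eps>0$ there is $\delta>0$ such that, for every $n$, every stream made of at most $\delta n^2$ runs and every key $p$,
\[
\E[\err(p)]\leq\Big(\frac1{g_k}+\eps\Big)\frac{kN}{n}.
\]
\end{theorem}

The theorem covers all streams of length at most $\delta n^2$. By~\eqref{eq:step}, it also covers streams of at most $\delta n^2$ updates with arbitrary positive integer weights.

The meaning of~\eqref{eq:gk} is as follows. We give weight $\psi(z)$ to the counter of relative rank $z$, so that low counters, which determine the estimates, count most. The counters of an arriving key will be shown to rank essentially no lower than $k$ uniform points. If $j$ of them are incremented, then they were tied, so each is charged at about the rank $U_{(j)}$ or higher. We do not try to predict $j$, and simply pay for its worst value.

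\subsection{Values of the gain}

\begin{proposition}\label{prop:values}
The sequence $g_k$ is nondecreasing, and
\[
g_2\geq\frac{1+\sqrt2}{2}>1.20,\qquad g_3\geq\frac{104}{77}>1.35,\qquad g_4\geq\frac{1750}{1191}>1.46,\qquad g_k\geq\ln k-2\ln\ln k-1 .
\]
\end{proposition}
\begin{proof}
The ratio $S(z)/k$ is the average of the corresponding ratios for the subsamples of size $k-1$. Hence $M_k(\psi)/k\leq M_{k-1}(\psi)/(k-1)$, which gives $g_k\geq g_{k-1}$.

For small $k$, choose $0=z_0<z_1<\dots<z_k=1$, and let $\psi(0)=1$ and $\psi=1/i$ on $(z_{i-1},z_i]$. Then $M_k(\psi)$ is the expectation of $Z=\max_i S(z_i)/i$, and $Z\geq1$.
\begin{itemize}
\item For $k=2$, we have $k\int\psi=1+z_1$ and $M_2=1+z_1^2$. Take $z_1=\sqrt2-1$.
\item For $k=3$, take $(z_1,z_2)=(\frac14,\frac12)$, so that $k\int\psi=\frac{13}8$. The values of $Z$ above $1$ are $3,2,\frac32$, with probabilities $\frac1{64},\frac9{64},\frac4{64}$. Thus $M_3=\frac{77}{64}$.
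\item For $k=4$, take $(z_1,z_2,z_3)=(\frac15,\frac25,\frac35)$, so that $k\int\psi=\frac{28}{15}$. The values of $Z$ above $1$ are $4,3,2,\frac32,\frac43$, with probabilities $\frac1{625},\frac{16}{625},\frac{101}{625},\frac{48}{625},\frac{27}{625}$. Thus $M_4=\frac{794}{625}$.
\end{itemize}
The last bound is less than $1$ for $k\leq5$. For $k\geq6$, let $y=(\ln k)^2/k$ and $\psi(z)=\min(1,y/z)$. Then
\[
k\int_0^1\psi=ky\big(1+\ln(1/y)\big),\qquad \sup_z S(z)\psi(z)=ky\sup_{z\geq y}\frac{S(z)}{kz}.
\]
As $z$ decreases from $1$ to $y$, the ratio $S(z)/(kz)$ is a martingale with mean $1$ and variance at most $1/(ky)$. By Doob's $L^2$ inequality, its supremum has expectation at most $1+2/\ln k$. Therefore $g_k\geq(1+\ln k-2\ln\ln k)(1-2/\ln k)\geq\ln k-2\ln\ln k-1$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

By Lemma~\ref{lem:absent}, it suffices to bound $\E[\mu(c(N))]$. Both proofs do so through a weighted average of the sorted counters.

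The proof of Theorem~\ref{th:all} rests on a dichotomy. If the counters are spread out at the start of a block of the stream, then many keys meet both a low and a high counter, and increments are saved. If the counters are nearly equal, then a constant fraction of them receive noticeably less than the average load, and a low quantile falls behind. The first case needs many light keys and the second needs some heavy ones. We first show that every stream splits into blocks having both.

\subsection{Cutting the stream into blocks}\label{sec:blocks}

In this subsection and the next, $2\leq k\leq n$. We fix $\eta=1/6400$ and a constant $\kappa\in(0,1)$, and we set
\[
\zeta=\frac{\sqrt\kappa}{1280},\qquad\rho=\frac{\eta\zeta}{4},\qquad\lambda=\frac{\eta^2\rho}{48}.
\]
Since $\rho$ is proportional to $\sqrt\kappa$, we can choose $\kappa$ so small that
\begin{equation}\label{eq:kappa}
\eta^2\rho\geq1152\,\kappa .
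\end{equation}
All these constants are absolute.

\begin{lemma}\label{lem:blocks}
The positions of every stream can be partitioned into intervals, called \textit{blocks}, such that each block $B$ has the following properties.
\begin{itemize}
\item[(a)] At least $|B|/16$ positions of $B$ hold keys with $a_p(B)\geq\kappa\Delta(B)/2$.
\item[(b)] Unless $B$ is the first block, it has a prefix $P$ with $\rho|B|/2\leq|P|\leq2\rho|B|$, in which at least half of the positions hold keys with $a_p(P)\leq2\kappa\Delta(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a key \textit{heavy in} an interval $I$ if $a_p(I)\geq\kappa\Delta(I)$. Call $I$ \textit{heavy} if such keys hold at least $|I|/8$ of its positions. Every nonempty interval of length at most $1/\kappa$ is heavy, since then $\kappa\Delta(I)\leq k/n\leq1$.

We construct the blocks from right to left. Suppose that the positions $[1..t]$ remain, and let $T\leq t$ be the largest integer such that $I=(t-T,t]$ is heavy. The next block will be an interval $B$ ending at $t$, with $T\leq|B|\leq2T$. Any such interval satisfies (a), because it contains $I$.

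If $2T>t$, take $B=[1..t]$ and stop. Otherwise $I'=(t-2T,t]$ is not heavy, so fewer than $T/4$ of its positions hold keys heavy in $I'$. The maximality of $T$ also gives $T\geq\lfloor1/\kappa\rfloor$, so $\rho T\geq1$ by~\eqref{eq:kappa}. Let $s=\lceil\rho T\rceil$, so that $\rho T\leq s\leq2\rho T\leq T$. The first half of $I'$ contains disjoint intervals of length $s$ whose total length is at least $T/2$. In one of them, say $P$, fewer than half of the positions hold keys heavy in $I'$. Let $B$ extend from the start of $P$ to $t$. A key that is not heavy in $I'$ has $a_p(P)<\kappa\Delta(I')\leq2\kappa\Delta(B)$, which proves (b).
\end{proof}

The blocks depend only on the stream. The next two lemmas turn (a) and (b) into properties of the hash hypergraph that do not refer to the state of the counters.

\begin{lemma}\label{lem:fluct}
Let $B$ be a block. With probability at least $1-1/(4\eta^2n)$, at least $3\eta n$ vertices satisfy $x_v(B)\leq(1-2\zeta)\Delta(B)$.
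\end{lemma}
\begin{proof}
Fix $v$, and write $X=x_v(B)=\sum_jw_j\xi_j$. Here the $\xi_j$ are independent Bernoulli variables of mean $1/n$, and the list $w_1\geq w_2\geq\cdots$ contains $k$ copies of each $a_p(B)$ and is padded with zeros. We have $\E X=\Delta(B)$. Put
\[
m=\frac1n\sum_{j\leq n}w_j,\qquad Y=\sum_{j>n}w_j\Big(\xi_j-\frac1n\Big),\qquad\sigma^2=\E Y^2\geq\frac1{2n}\sum_{j>n}w_j^2 .
\]
By (a), the weights that are at least $\kappa\Delta(B)/2$ sum to at least $n\Delta(B)/16$. So either $m\geq\Delta(B)/32$ or $\sigma^2\geq\kappa\Delta(B)^2/128$. In both cases
\begin{equation}\label{eq:msigma}
(m+\sigma)/20\geq\sqrt\kappa\,\Delta(B)/640=2\zeta\Delta(B).
\end{equation}

We claim that $\P\big(Y-m\leq-(m+\sigma)/20\big)\geq1/400$. If $\sigma\leq m/4$, then $\P(Y\leq m/2)\geq3/4$ by Chebyshev's inequality, which is enough. Suppose that $\sigma>m/4$. The terms of $Y$ are bounded in absolute value by $w_n\leq m$, so $\E Y^4\leq3\sigma^4+m^2\sigma^2\leq19\sigma^4$. H\"older's inequality gives $\E|Y|\geq\sigma^3/\sqrt{\E Y^4}\geq\sigma/5$. Since $Y$ is centred, its negative part has expectation at least $\sigma/10$. By the Cauchy--Schwarz inequality, this expectation is at most $\sigma/20+\sigma\sqrt{\P(Y\leq-\sigma/20)}$. The claim follows.

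The event $\xi_1=\dots=\xi_n=0$ has probability at least $1/4$ and is independent of $Y$. On this event, $X-\E X=Y-m$. With~\eqref{eq:msigma}, we get
\[
\P\big(x_v(B)\leq(1-2\zeta)\Delta(B)\big)\geq1/1600=4\eta .
\]
The indicators of the events $h_i(p)=v$ are negatively associated~\cite{DR98}, so the displayed events are pairwise nonpositively correlated for distinct $v$. The number of them that hold therefore has mean at least $4\eta n$ and variance at most $n/4$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $B$ be a block other than the first, and let $P$ be its prefix from (b). With probability at least $1-e^{-n}$, all vertex sets $W,W'$ with $|W|\geq\eta n/2$ and $|W'|\geq\eta n$ satisfy
\[
\sum_pa_p(P)\cdot\#\{1\leq j\leq k/2:\ h_{2j-1}(p)\in W,\ h_{2j}(p)\in W'\}\ \geq\ \lambda n\Delta(B).
\]
\end{lemma}
\begin{proof}
Fix $W$ and $W'$, and keep only the keys with $a_p(P)\leq2\kappa\Delta(B)$. What remains is a sum of independent terms in $[0,2\kappa\Delta(B)]$, one for each pair $(p,j)$. Its mean is at least
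\[
\frac k3\cdot\frac{\eta^2}2\cdot\frac{|P|}2\geq\frac{\eta^2\rho\,n\Delta(B)}{24}=2\lambda n\Delta(B).
\]
By Chernoff's bound and~\eqref{eq:kappa}, the sum is below $\lambda n\Delta(B)$ with probability at most $\exp(-\eta^2\rho n/(384\kappa))\leq e^{-3n}$. There are at most $4^n\leq e^{2n}$ choices of $(W,W')$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:all}}

For a state $c$ and $z\in(0,1]$, let $q_c(z)$ be the $\lceil zn\rceil$-th smallest counter. With $\theta=\eta\lambda/2$, define
\[
\bar c=\int_0^1q_c(z)\,dz=\sum_{\ell\geq1}u_\ell(c),\qquad Q(c)=\frac1\eta\int_\eta^{2\eta}q_c(z)\,dz,\qquad\Phi(c)=\bar c+\theta\,Q(c).
\]
We first check that
\begin{equation}\label{eq:muphi}
(1+\theta)\,\mu(c)\leq\Phi(c).
\end{equation}
If $u_\ell\geq1-\eta$, then $q_c(z)\geq\ell$ for all $z>\eta$. So $Q(c)$ is at least the number of such levels $\ell$, and for each of them $(1+\theta)u_\ell^k\leq u_\ell+\theta$. For the other levels, $(1+\theta)u_\ell^k\leq(1+\eta)(1-\eta)u_\ell\leq u_\ell$. Summing over $\ell$ gives~\eqref{eq:muphi}.

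Now fix a block $B$, let $c$ and $c'$ be the states before and after it, and write $D=\Delta(B)$. Since $q_{c'}\geq q_c$ pointwise, we always have
\begin{equation}\label{eq:crude}
\bar{c'}-\bar c\leq D,\qquad Q(c')-Q(c)\leq(\bar{c'}-\bar c)/\eta\leq D/\eta .
\end{equation}
In particular $\Phi(c')-\Phi(c)\leq2D$. Assume that the event of Lemma~\ref{lem:fluct} holds for $B$, and so does that of Lemma~\ref{lem:mix} if $B$ is not the first block. We show that then
\begin{equation}\label{eq:block}
\Phi(c')-\Phi(c)\leq(1+\theta-\theta\zeta)D .
\end{equation}

\medskip\noindent\textit{Case 1: $q_c(1-\eta)-q_c(\eta)\leq\zeta D$.} This includes the first block, for which $c=0$. At least $(1-\eta)n$ vertices have $c_v\leq q_c(\eta)+\zeta D$, and at least $3\eta n$ vertices have $x_v(B)\leq(1-2\zeta)D$. At least $2\eta n$ vertices have both properties, and for them $c'_v\leq q_c(\eta)+(1-\zeta)D$. Hence
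\[
Q(c')\leq q_{c'}(2\eta)\leq q_c(\eta)+(1-\zeta)D\leq Q(c)+(1-\zeta)D .
\]
Together with the first inequality of~\eqref{eq:crude}, this gives~\eqref{eq:block}.

\medskip\noindent\textit{Case 2: $q_c(1-\eta)-q_c(\eta)>\zeta D$.} Let $P$ be the prefix from (b), and let
\[
W=\{v:\ c_v\leq q_c(\eta),\ x_v(P)\leq\zeta D\},\qquad W'=\{v:\ c_v\geq q_c(1-\eta)\}.
\]
Since $\sum_vx_v(P)\leq2\rho nD$, at most $2\rho n/\zeta=\eta n/2$ vertices have $x_v(P)>\zeta D$. So $|W|\geq\eta n/2$, and clearly $|W'|\geq\eta n$. Throughout $P$, every counter of $W$ stays strictly below every counter of $W'$. Thus, if a key $p$ arriving in $P$ has $h_{2j-1}(p)\in W$ and $h_{2j}(p)\in W'$, then counter $h_{2j}(p)$ is not incremented. The number of counters incremented by this arrival is at most $k$ minus the number of such $j$. Lemma~\ref{lem:mix} now gives $\bar{c'}-\bar c\leq(1-\lambda)D$. By~\eqref{eq:crude},
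\[
\Phi(c')-\Phi(c)\leq(1-\lambda+\theta/\eta)D\leq D,
\]
which implies~\eqref{eq:block}.

\medskip
Choose $n_0$ such that $1/(4\eta^2n)+e^{-n}\leq\theta\zeta/4$ for $n\geq n_0$. For such $n$, the expected increase of $\Phi$ over any block $B$ is at most $(1+\theta-\theta\zeta/2)\Delta(B)$. The numbers $\Delta(B)$ sum to $\Delta$. Using~\eqref{eq:muphi}, we conclude that
\[
\E[\mu(c(N))]\leq\Big(1-\frac{\theta\zeta}{2(1+\theta)}\Big)\Delta .
\]
This proves Theorem~\ref{th:all} with $\gamma=\theta\zeta/4$.\hfill$\Box$

\subsection{CU process with frozen vertices}\label{sec:frozen}

For Theorem~\ref{th:explicit}, we want to treat the counters of a returning key as a random sample. In the process that skips this key, they are exactly that. However, skipping one key might change a large part of the array. We therefore pass to a slightly larger process, in which this is unlikely to happen.

Fix an integer $L\geq1$. The \textit{capped} process follows~\eqref{eq:step}, except that values above $L$ are replaced by $L$. It is monotone, and when started from $0$ it equals $\min(c(t),L)$. For a vertex set $F$, let $c^F$ be the capped process started from $L$ on $F$ and from $0$ elsewhere. We call the vertices of $F$ \textit{frozen}. They play the role of the marked vertices of~\cite{FK22}.

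We choose $F$ at random, independently of the hash functions. Let $\sigma_1,\sigma_2,\ldots$ be independent uniform vertices. For a given integer $K\geq1$, let $J$ be independent of them and uniform in $[0..K-1]$, and put $F=\{\sigma_1,\ldots,\sigma_J\}$. Averaging over the number of perturbed vertices is an idea borrowed from the pinning lemmas for graphical models~\cite{Montanari08,CKPZ18}.

\begin{lemma}\label{lem:stable}
Fix a key $p$ and a time $t$. Let $b^F$ be defined like $c^F$, but skipping the arrivals of $p$. Then $b^F(t)\leq c^F(t)$, and the expected fraction of vertices at which these two states differ is at most $kL/K$.
\end{lemma}
\begin{proof}
Arrivals of $p$ have no effect once $e(p)$ is frozen. By monotonicity,
\[
b^F(t)\leq c^F(t)\leq c^{F\cup e(p)}(t)=b^{F\cup e(p)}(t).
\]
Let $f(j)\in[0,L]$ be the expected average counter of $b^{\{\sigma_1,\ldots,\sigma_j\}}(t)$. The dynamics of $b$ does not use $h_1(p),\ldots,h_k(p)$, so freezing these vertices has the same effect, in distribution, as freezing $\sigma_{j+1},\ldots,\sigma_{j+k}$. Counters are integers, so the expected fraction in the statement is at most
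\[
\frac1K\sum_{j=0}^{K-1}\big(f(j+k)-f(j)\big)=\frac1K\sum_{j=0}^{k-1}\big(f(K+j)-f(j)\big)\leq\frac{kL}K .
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:explicit}}

Let $0<\eps<1$ and $\delta_0=\eps^5/(4k^2)$. We first prove that every stream of length $N\leq\delta_0n^2$ satisfies
\begin{equation}\label{eq:short}
\E[\mu(c(N))]\leq\Big(\frac1{g_k}+(k+2)^2\eps\Big)\Delta .
\end{equation}
Note that $1\leq\delta_0n^2$ implies $k/n\leq\eps/2$.

The final counters have average at most $\Delta$, so $u_\ell(c(N))^k\leq(\Delta/\ell)^2$. If $\Delta\leq\eps$, this gives $\mu(c(N))\leq2\eps\Delta$, and we are done. Otherwise, let
\[
L=\lceil\Delta/\eps\rceil\leq2\Delta/\eps,\qquad K=\lceil\eps^2n\rceil,
\]
and choose $F$ as in Section~\ref{sec:frozen}. The levels above $L$ contribute at most $\Delta^2/L\leq\eps\Delta$ to $\mu(c(N))$. Hence $\mu(c(N))\leq\mu(c^F(N))+\eps\Delta$.

\medskip\noindent\textit{The potential.} Fix a weight function $\psi$, extended by $\psi(z)=\psi(0)$ for $z<0$. Define
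\[
\Psi(z)=\int_z^1\psi(y)\,dy,\qquad\Phi(c)=\sum_{\ell=1}^L\Psi\big(1-u_\ell(c)\big).
\]
We have $\Psi(z)\geq(1-z)/k\geq(1-z)\psi(z)/k$, so $\Psi(z)/(1-z)^k$ is nondecreasing on $[0,1)$. Therefore $\Phi(c)\geq\Psi(0)\mu(c)$ for every state bounded by $L$. Also, $|F|\leq\eps^2n$ gives $\Phi(c^F(0))\leq\eps^2L\leq2\eps\Delta$.

\medskip\noindent\textit{One arrival.} Let $p$ be the key at position $t+1$. Write $c=c^F(t)$ and $b=b^F(t)$, where $b^F$ skips $p$, and let $d$ be the fraction of vertices at which they differ. By Lemma~\ref{lem:stable},
\[
\E d\leq\frac{kL}{\eps^2n}\leq\frac{2k^2N}{\eps^3n^2}\leq\frac{\eps^2}2,\qquad\text{so}\qquad\P(d>\eps/2)\leq\eps .
\]
Sort the vertices by increasing value of $b_v$, breaking ties by index, and let $r(v)\in[1..n]$ be the rank of $v$. Put $U_i=(r(h_i(p))-V_i)/n$, where $V_1,\ldots,V_k$ are fresh independent uniform variables in $[0,1]$. Since $b$ is independent of the hash values of $p$, the $U_i$ are independent and uniform in $[0,1]$.

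Suppose that the arrival changes the state. It then raises some number $j\in[1..k]$ of counters from $\ell-1$ to $\ell$, for a single level $\ell\leq L$. With $z=1-u_\ell(c)$, the increase of $n\Phi$ is
\[
n\int_{z-j/n}^z\psi(y)\,dy\leq j\,\psi(z-k/n)\leq k .
\]
Each raised vertex has $b_v\leq c_v<\ell$, hence $r(v)/n\leq1-u_\ell(b)\leq z+d$. Thus $U_{(j)}\leq z+d$. If $d\leq\eps/2$, then $z-k/n\geq U_{(j)}-\eps$, and the increase is at most $j\psi(U_{(j)}-\eps)$. Moreover,
\[
\E\Big[\max_jj\psi(U_{(j)}-\eps)\Big]\leq M_k(\psi)+k\sum_{i=1}^k\E\big[\psi(U_i-\eps)-\psi(U_i)\big]\leq M_k(\psi)+k^2\eps .
\]
So the expected increase of $n\Phi$ at each arrival is at most $M_k(\psi)+k(k+1)\eps$.

Summing over the stream gives $\E[\Phi(c^F(N))]\leq\big(M_k(\psi)/k+(k+3)\eps\big)\Delta$. We divide by $\Psi(0)\geq1/k$ and add the term $\eps\Delta$ for the levels above $L$. Taking the infimum over $\psi$ yields~\eqref{eq:short}.

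\medskip\noindent\textit{Long runs.} Consider now a stream with $R\leq\delta n^2$ runs, where $\delta=\eps\delta_0/2$. Let $s=\lceil\eps N/R\rceil$, and replace each run of length $w$ by one of length $\lceil w/s\rceil$. The length $N'$ of the new stream satisfies
\[
N'\leq N/s+R\leq2R/\eps\leq\delta_0n^2,\qquad sN'\leq N+(s-1)R\leq(1+\eps)N .
\]
Let $c'$ be its final state. By~\eqref{eq:step}, multiplying all run lengths by $s$ multiplies the final state by $s$. Monotonicity then gives $c(N)\leq sc'$, and so $\mu(c(N))\leq s\mu(c')$. Applying~\eqref{eq:short} to the new stream, we obtain
\[
\E[\mu(c(N))]\leq(1+\eps)\big(1/g_k+(k+2)^2\eps\big)\Delta .
\]
As $\eps$ is arbitrary, Theorem~\ref{th:explicit} follows.\hfill$\Box$

\section{Analysis for streams without returning keys}\label{sec:runs}

We now consider streams in which each key forms a single run, of any length. They include the stream of distinct keys studied in~\cite{BDLS12,BM24}, and streams of aggregated counts. Here the counters of each new key are an exact random sample, and the gain can be determined almost exactly.

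\begin{theorem}\label{th:harmonic}
(i) If each key forms a single run, then for all $n$, $k$ and $N$, every key $p$ satisfies
\[
\E[\err(p)]\leq\frac{e^{k^2/n}}{H_k}\cdot\frac{kN}n .
\]
(ii) For $k\geq64$ there is $\tau_k=H_k+O(\ln k/\sqrt k)$ such that, for a stream of $N=\lfloor tn/k\rfloor$ distinct keys and a key $p$ absent from it,
\[
\liminf_{t\to\infty}\ \liminf_{n\to\infty}\ \frac{\E[\err(p)]}{kN/n}\geq\frac1{\tau_k}.
\]
\end{theorem}
\begin{proof}
(i) As in~\cite{EF15}, we regard each level as a Bloom filter. Let $\varphi(u)=\sum_{i=1}^ku^i/i$ and $\Phi(c)=\sum_{\ell\geq1}\varphi(u_\ell(c))$. On $[0,1]$ we have $\varphi(u)\geq H_ku^k$, so $\Phi\geq H_k\,\mu$.

Condition on the state before a run of length $w$, and let $y$ be the minimum of the counters of its key. Level $\ell$ changes only on the event $\mathcal{E}_\ell=\{\ell-w\leq y<\ell\}$. Let $j_\ell\leq k$ be the number of counters that reach level $\ell$ during the run. Write $u=u_\ell$ and $u'=u_{\ell-w}$, with $u'=1$ if $\ell\leq w$. Then
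\[
\E[j_\ell]\leq k(u'-u)u'^{\,k-1},\qquad
\P(\mathcal{E}_\ell)=u'^{\,k}-u^k\geq(u'-u)u'^{\,k-1}\sum_{i=0}^{k-1}u^i .
\]
The last sum is $\varphi'(u)$, so $\varphi'(u)\E[j_\ell]\leq k\,\P(\mathcal{E}_\ell)$. Since $0\leq\varphi''\leq k\varphi'$ on $[0,1]$, the term $\varphi(u_\ell)$ grows by at most $e^{k^2/n}\varphi'(u)j_\ell/n$. Exactly $w$ of the events $\mathcal{E}_\ell$ occur. So the run increases $\Phi$ by at most $e^{k^2/n}kw/n$ in expectation. Summing over the runs and applying Lemma~\ref{lem:absent} proves (i).

\smallskip
(ii) For distinct keys, the vector $(u_1,\ldots,u_L)$ is a Markov chain for each fixed $L$. An arrival increases $nu_\ell$ by at most $k$, and by $k(u_{\ell-1}-u_\ell)u_{\ell-1}^{k-1}+O(1/n)$ in expectation. By the law of large numbers for such chains~\cite{Kurtz70}, $u_\ell(c(\lfloor tn/k\rfloor))$ converges in probability, as $n\to\infty$, to the solution $y_\ell(t)$ of
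\[
y_\ell'=(y_{\ell-1}-y_\ell)\,y_{\ell-1}^{k-1},\qquad y_\ell(0)=0\quad(\ell\geq1),\qquad y_0\equiv1 .
\]
This is the fluid model of~\cite{BDLS12}. Its solutions satisfy $1\geq y_{\ell-1}\geq y_\ell\geq0$ and are nondecreasing in $t$. Put
\[
\alpha=1-k^{-1/2},\qquad\tau=\tau_k=H_k/\alpha-\ln\big(1-e^2k^{-1/2}\big).
\]
We show by induction on $\ell\geq1$ that
\begin{equation}\label{eq:wave}
y_\ell\big((\ell-1)\tau+t\big)\geq1-e^{-\alpha t}\qquad\text{for all }t\geq0 .
\end{equation}
This holds for $y_1(t)=1-e^{-t}$. Assume it for $\ell$, and let $z(t)=1-y_{\ell+1}((\ell-1)\tau+t)$ and $a(t)=(1-e^{-\alpha t})^{k-1}$. Then $z'\leq-(z-e^{-\alpha t})\,a$. Indeed, when the right-hand side is negative this follows from~\eqref{eq:wave}, and otherwise from $z'\leq0$. Let $G(s)=\int_s^\infty(1-a(r))\,dr$, so that $\int_s^ta(r)\,dr\geq t-s-G(s)$. Integrating the differential inequality from $z(0)\leq1$ gives
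\[
z(t)\leq e^{-t+G(0)}+e^{-t}\int_0^te^{(1-\alpha)s}\,a(s)e^{G(s)}\,ds .
\]
We have $G(0)=H_{k-1}/\alpha$. With $x=(k-1)e^{-\alpha s}$, we also have $a(s)\leq e^{-x}$ and $1-a(s)\leq\min(1,x)$. As $\alpha\geq1/2$, the latter bound integrates to $G(s)\leq2+2\ln\max(1,x)$. Hence $a(s)e^{G(s)}\leq e^2$, and
\[
z(t)\leq e^{-t+H_k/\alpha}+e^2\sqrt k\,e^{-\alpha t}.
\]
Since $e^{-\alpha\tau}\leq e^{-H_k}\leq1/k$, it follows that $z(t+\tau)\leq e^{-\alpha t}\big(e^{H_k/\alpha-\tau}+e^2k^{-1/2}\big)=e^{-\alpha t}$. This is~\eqref{eq:wave} for $\ell+1$.

For $L=\lfloor t/\tau\rfloor$, inequality~\eqref{eq:wave} gives $\sum_{\ell\leq L}y_\ell(t)^k\geq\sum_{j=1}^L(1-k^{-j})^k\geq L-2$. The expected error of an absent key is $\E[\mu(c(N))]$, whose lower limit is at least this sum. As $kN/n\to t$, (ii) follows.
\end{proof}

\section{Concluding remarks}

We have shown that the advantage of conservative update does not depend on a favourable model of the input. With two or more hash functions, it lowers the worst-case expected error of Count-Min by a constant factor. The table collects the gains proved over the bound $kN/n$, for fixed $k$ and $n\to\infty$.

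\begin{center}
\begin{tabular}{l|cccc}
streams & $k=2$ & $k=3$ & $k=4$ & large $k$\\\hline
all & $1+\gamma$ & $1+\gamma$ & $1+\gamma$ & $1+\gamma$\\
with $o(n^2)$ runs & $1.20$ & $1.35$ & $1.46$ & $\ln k-2\ln\ln k-1$\\
with one run per key & $1.50$ & $1.83$ & $2.08$ & $H_k$
\end{tabular}
\end{center}

Theorem~\ref{th:harmonic}(ii) shows that no entry of the last column can exceed $H_k+o(1)$. It also gives an approximate form of the worst-case conjecture of~\cite{BDLS12,BM24}. Measured by the ratio of the error to $kN/n$, a long stream of distinct keys is the worst up to a factor $1+O(k^{-1/2})$ among streams with one run per key. Among streams with $o(n^2)$ runs, it is the worst up to a factor $1+O(\ln\ln k/\ln k)$.

We have not determined the exact worst-case constant for any fixed $k\geq2$, and two gaps remain. First, the constant $\gamma$ is far too small to be of practical use, and we do not know whether the gain $g_k$ holds for streams of unrestricted length. The obstacle is that, in a very long stream, removing one key may shift almost all counters, so that Lemma~\ref{lem:stable} gives no information. Second, the definition of $g_k$ lets every returning key choose the most harmful number of tied counters. It would be interesting to know whether returning keys can really bring the gain below $H_k$.

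\end{document}
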